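# Near-Optimal Basin Stability Estimation for Fractal and Intermingled Basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo estimates of basin stability are considered reliable for fractal basin boundaries and unreliable for riddled basins, where rounding errors can dominate. We show that riddling by itself imposes no such limit. We add weak noise to the simulated orbits and extrapolate to zero noise. For smooth systems and arbitrary rounding errors of size $\varepsilon$, we bound the resulting bias in terms of the transients and a condition number of the orbits. The bias can be made $O(\varepsilon^{1-\delta})$ for every $\delta>0$, both for hyperbolic fractal boundaries, whatever their uncertainty exponent, and for intermingled basins of Kan type. No method can guarantee an error of smaller order than $\varepsilon$.

---

A system with several attractors can be knocked from one to another by a finite perturbation, and linearization says little about this risk. *Basin stability* [1] is the probability that a randomly perturbed state is attracted back. It is estimated by simulating a random sample of orbits. The sampling error is well understood [1,2], but the bias caused by finite precision is not.

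Schultz, Menck, Heitzig and Kurths [3] studied this bias numerically. Their estimates were insensitive to precision for a pendulum with fractal (Wada) boundaries, but varied strongly for a quadratic map with intermingled basins [4]. They concluded that riddling marks the limit of the method, and asked for a quantitative relation between error and basin geometry. Their conclusion is still the working rule [5].

Existing theory does not close this gap. A recent bound for rounded ensembles [6] contains an error that grows exponentially with the number of steps. Smooth dependence on parameters is known for hyperbolic sets [7], but rounding is not a smooth perturbation. Shadowing supplies a true orbit near a computed one, but not necessarily a typical one [8]. Some hypothesis is unavoidable, since basin probabilities can be noncomputable [9].

Here we change the estimator, prove a general error bound, and obtain the optimal exponent for both kinds of geometry. Several ingredients are borrowed. Deliberate noise is an established computational device [10], and extrapolation to zero noise is used in quantum error mitigation [11]. Our condition number comes from numerical and least-squares shadowing [12,13], and the integration by parts follows ideas of Malliavin [14] and Ruelle [15]. To our knowledge, the resulting bounds are new.

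Consider a smooth map $f$ of $X=\mathbb T^a\times\mathbb R^{d-a}$ whose derivatives of each order are bounded, and put $L=\sup\|Df\|$. For a differential equation, $f$ is the time-one or stroboscopic map. Perturbed states follow a distribution $\mu$. Its density $\rho$ is the restriction of a Schwartz function to a box $R$, which may be unbounded. This includes the uniform distributions used in [3]. An attractor $A$ with basin $B$ has basin stability $S=\mu(B)$. The *plain estimate* of $S$ is the fraction of sampled orbits that converge to $A$.

*How much accuracy can one hope for?* Let $Q(\varepsilon)$ be the $\mu$-measure of the states at distance less than $\varepsilon$ from both $B$ and its complement. For fractal boundaries $Q(\varepsilon)$ scales as $\varepsilon^\alpha$, where $\alpha<1$ is the uncertainty exponent [16]. If $B$ is intermingled with another basin throughout $R$, then $Q\equiv1$.

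**Proposition 1.** (i) Errors of size $\varepsilon$ can bias the plain estimate by at least $Q(\varepsilon)/2$.

(ii) Suppose that a connected open set $O\subset R$ on which $\rho>0$ meets both $B$ and its complement in positive measure. Then there are $c>0$ and a smooth family $f_t$ of smooth conjugates of $f=f_0$ with the following property. For small $\varepsilon$, every method that sees the map only through evaluations of accuracy $\varepsilon$ has worst-case bias at least $c\varepsilon$ for some $f_t$ with $t=O(\varepsilon)$.

*Proof.* (i) Move every uncertain initial state into $B$, or move every one out of $B$, and make no further error. The two expectations differ by $Q(\varepsilon)$.

(ii) The distributional gradient of $\mathbf 1_B$ does not vanish on $O$. Hence some smooth vector field $Y$, compactly supported in $O$, has $\int_B\operatorname{div}(\rho Y)\ne0$. Let $\psi_t$ be its flow and $f_t=\psi_t\circ f\circ\psi_t^{-1}$. The basin stability of $f_t$ is $\mu(\psi_tB)$, whose derivative at $0$ is this integral. Since $\sup|f_t-f|\le C|t|$, exact values of $f$ are admissible evaluations of both $f$ and $f_{\varepsilon/C}$. The two basin stabilities differ by at least $2c\varepsilon$ for some $c>0$. ∎

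To approach this limit we classify states by a smooth *score* $\chi:X\to[0,1]$ with bounded derivatives, and write
$$S_n=\int\chi\circ f^n\,d\mu .$$
We allow, but do not require, an open *trap* $U=U_0\cup U_1$. This means that $\chi=i$ on $U_i$ and that, for some $r>0$, the closed $r$-ball around $f(x)$ lies in $U_i$ whenever $x\in U_i$. Let $\tau(x)\le\infty$ be the first time the orbit of $x$ is in $U$.

The noise must be weaker near the edge of $R$, where $\rho$ jumps. For $l\ge0$ let $h_l=2^{-l}$, and let $\zeta_l$ be the indicator of $\{\operatorname{dist}(x,X\setminus R)\ge3h_l\}$, mollified with radius $h_l$. Put $\zeta_{-1}=0$ and $\rho_l=(\zeta_l-\zeta_{l-1})\rho$. These functions are smooth and nonnegative, and they sum to $\rho$ almost everywhere. For $l\geq1$, $\rho_l$ is supported within $8h_l$ of the edge. Therefore
$$\int|D^i\rho_l|\le C_i\,h_l^{1-i}\qquad(i,l\ge0).\tag{1}$$

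Given an order $k$, a horizon $n$ and an amplitude $\sigma$, the procedure is as follows.

1. Draw $x_0$ from $\mu$ and a level $l$ with probability $\rho_l(x_0)/\rho(x_0)$. Draw $\xi_0,\dots,\xi_{n-1}$ independently and uniformly from the unit ball.
2. For $j=1,\dots,k$, start at $x_0$ and iterate $x^{(j)}_{m+1}=f(x^{(j)}_m)+j\sigma h_l\,\xi_m$ for $n$ steps.
3. Form $Z=\sum_{j=1}^k\omega_j\,\chi(x_n^{(j)})$, where $\omega_j=(-1)^{j-1}\binom kj$.
4. Let $\hat S$ be the mean of $N$ independent copies of $Z$.

The initial state, every iteration and the scores may each suffer an error of size at most $\varepsilon$, which includes integration error. These errors need not be small on average, independent or smooth. We require only that a computed state $x_m^{(j)}$ does not depend on the unused variables $\xi_m,\xi_{m+1},\dots$. With scores kept in $[0,1]$ we have $|Z|\le2^k$, so the standard error is at most $2^k/\sqrt N$ in every dimension.

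*What determines the bias?* For a path $\mathbf x=(x_0,\dots,x_m)\in X^{m+1}$, define its defect $G$ and the derivative $J=DG$ by
$$G(\mathbf x)_i=x_{i+1}-f(x_i),\qquad (Jv)_i=v_{i+1}-Df(x_i)v_i\qquad(0\le i<m).$$
The matrix $J$ is onto, and $J^+=J^T(JJ^T)^{-1}$ gives the shortest solution of $Jv=e$. The *condition number* of the path is the Frobenius norm $\gamma_m=\|J^+\|_F$, with $\gamma_0=0$.

Thus $\gamma_m^2$ is the sum of the squared lengths of the shortest solutions over all coordinate vectors $e$. A solution extends by $v_{m+1}=Df(x_m)v_m$, and each of the $d$ new coordinate vectors has a solution of length one. Hence
$$\gamma_{m+1}^2\le(1+L^2)\gamma_m^2+d.\tag{2}$$

Let $\Phi_n(\Gamma)$ be the volume of the set of $x$ within distance $1$ of $R$ whose exact orbit has $\gamma_m>\Gamma$ for some $m\le\min(n,\tau(x)+1)$. This quantity refers only to the unperturbed system.

**Theorem 2.** For every $k\ge1$ there is $C$ such that, for all $n,\Gamma\ge1$, $0<\sigma\le1$ and $0<\varepsilon\le1/2$,
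$$|\mathbb E\hat S-S|\le|S_n-S|+C\log\frac1\varepsilon\left[n^2\Phi_n(\Gamma)+n(\sigma n^2\Gamma^2)^k+\frac{n\varepsilon}{\sigma}\right].\tag{3}$$

*Proof.* Constants may depend on $k,f,\mu,\chi,U$, but on nothing else. We may assume that $\Delta=\sigma n^2\Gamma^2$ is below a small constant, since otherwise (3) is trivial. In particular $k\sigma\le r$.

By (1), the levels with $h_l<\varepsilon$ have total mass $O(\varepsilon)$. There are $O(\log(1/\varepsilon))$ other levels. It therefore suffices to bound the contribution of one level to $\mathbb EZ-S_n$ by a constant times the bracket. Fix $l$ and write $h=h_l$.

*Step 1: noise absorbs rounding.* Put $s=j\sigma h$. Let $H_m(x)$ be the expected score after $m$ noisy steps from $x$ in exact arithmetic, so that
$$H_0=\chi,\qquad H_{m+1}(x)=\mathbb E H_m(f(x)+s\xi).$$
Translating the uniform law on a ball of radius $s$ by $z$ changes it by at most $C|z|/s$ in total variation. Since $0\le H_m\le1$, every $H_m$ has Lipschitz constant at most $C/s$.

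The computed state $\tilde x_m$ is independent of $\xi_m$, and $\tilde x_{m+1}$ is within $\varepsilon$ of $f(\tilde x_m)+s\xi_m$. Hence
$$|\mathbb EH_{n-m-1}(\tilde x_{m+1})-\mathbb EH_{n-m}(\tilde x_m)|\le C\varepsilon/s .$$
Summing over $m$, and including the errors in the initial state and the score, gives $Cn\varepsilon/(\sigma h)$. The level has mass at most $Ch$, so this accounts for the last term of (3). From now on arithmetic is exact and the $\xi_i$ are fixed.

*Step 2: derivatives of $J^+$.* Derivatives of $J$ along unit vectors have operator norms bounded independently of $m$, because $Df(x_i)$ enters only the $i$-th diagonal block. Also $\gamma=\gamma_m\ge1/(1+L)$ for $m\ge1$.

Fix a path, and let $W$ be the value of $(JJ^T)^{-1/2}$ there, so $\|W\|_F=\gamma$. With $\tilde J=WJ$ we have identically
$$J^+=\tilde J^T(\tilde J\tilde J^T)^{-1}W.$$
At the fixed path $\tilde J\tilde J^T=I$, and derivatives of $\tilde J$ have operator norm at most $C\gamma$. The product rule gives $\|D^iJ^+\|_F\le C\gamma^{i+1}$ for $i\le k+1$.

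Put $w=\sigma h(\xi_0,\dots,\xi_{m-1})$, so $|w|\le\sigma h\sqrt n$ for $m\le n$. The vector field $V=J^+w$ on $X^{m+1}$ and the function $\gamma^2$ satisfy
$$|D^iV|\le C\gamma^{i+1}|w|,\qquad|D^i\operatorname{div}V|\le Cn\gamma^{i+2}|w|,\qquad|D^i(\gamma^2)|\le C\gamma^{i+2}\tag{4}$$
for $i\le k$. The factor $n$ comes from the trace.

*Step 3: smooth dependence on the amplitude.* The triangular change of variables $\mathbf x\mapsto(x_0,G)$ preserves volume, and hence divergences. Since $JV=w$, the field in these coordinates is $(V_0,w)$ with $w$ constant. Thus
$$\mathcal D\Psi:=\operatorname{div}(\Psi V)=\operatorname{div}_{x_0}(\Psi V_0)+w\cdot\nabla_G\Psi .$$
For $\Psi$ decaying rapidly in $x_0$ together with its derivatives, the first term integrates to zero. Therefore
$$\frac{d^k}{dt^k}\int\Psi\big|_{G=tw}\,dx_0=\int\mathcal D^k\Psi\big|_{G=tw}\,dx_0.\tag{5}$$
The paths with $G=jw$ are exactly those of the $j$-th run.

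Choose a smooth cutoff $0\le\varphi\le1$ equal to $1$ on $[0,4]$ and $0$ on $[9,\infty)$. Set
$$\Psi_m=\rho_l(x_0)\,[\chi(x_m)-\chi(x_{m-1})]\,\varphi(\gamma_m^2/\Gamma^2),\qquad I_m(t)=\int\Psi_m\big|_{G=tw}\,dx_0 .$$
Let $\bar\rho=\sum_{i\le k}h^i|D^i\rho_l|$, whose integral is at most $Ch$ by (1). On the support of $\Psi_m$ we have $\gamma_m\le3\Gamma$. Using (4) and $\mathcal D\Psi=V\cdot\nabla\Psi+\Psi\operatorname{div}V$, induction on $q$ gives
$$|D^i\mathcal D^q\Psi_m|\le C\,(n\Gamma^2|w|/h)^q\,(\Gamma/h)^i\,\bar\rho(x_0)\qquad(i+q\le k).$$
By (5), $|I_m^{(k)}|\le C\Delta^k$. Up to sign, $\sum_j\omega_jI_m(j)-I_m(0)$ is the $k$-th finite difference of $I_m$, so
$$\Big|\sum_j\omega_jI_m(j)-I_m(0)\Big|\le C\Delta^k.\tag{6}$$

*Step 4: removing the cutoff.* Fix $t\in[0,k]$, consider paths with defects $t\sigma h\xi_i$, and write
$$\chi(x_n)=\chi(x_0)+\sum_{m=1}^n[\chi(x_m)-\chi(x_{m-1})].$$
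Inserting the cutoffs changes this sum by at most $n$. These paths cannot leave $U_0$ or $U_1$, so a change occurs only if $\gamma_m>2\Gamma$ and $x_{m-1}\notin U$ for some $m\le n$. For the least such $m$ we have $\gamma_{m-1}\le2\Gamma$, and then $\gamma_m\le C\Gamma$ by (2). Let $E_m$ be the set of $x_0\in R$ for which $m$ is this least index.

Move the corresponding paths $(x_0,\dots,x_m)$ along $-V$ for time $t$. This turns them into exact orbits $\mathbf x'$. By (4), $|\dot\gamma|\le C\gamma^3|w|$ along the flow. Since $\Delta$ is small, it follows that:

- $\gamma$ changes by a factor less than $2$;
- the path moves by less than $\min(r,1)$;
- the injective map $x_0\mapsto x_0'$ has Jacobian $\exp(-\int_0^t\operatorname{div}V)\ge1/2$.

In particular $\gamma_m(\mathbf x')>\Gamma$. Moreover $\tau(x'_0)\ge m-1$, because $x'_{m-2}\in U$ would force $x_{m-1}\in U$. Thus $x_0'$ is counted by $\Phi_n(\Gamma)$, and $\operatorname{vol}E_m\le2\Phi_n(\Gamma)$. Consequently
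$$\int\rho_l(x_0)\chi(x_n)\,dx_0=\int\rho_l\chi+\sum_{m=1}^nI_m(t)+O\big(n^2\Phi_n(\Gamma)\big).$$
Apply this at $t=0,1,\dots,k$, and use (6) and $\sum_j\omega_j=1$. This gives the first two terms in the bracket, uniformly in the $\xi_i$. ∎

Theorem 2 needs no hyperbolicity. Suppose, for example, that $|S_n-S|$ decays faster than every power of $n$, and that $\Phi_n(\Gamma)\le Cn^q\Gamma^{-\beta}$ for some $q,\beta>0$. Choose
$$n=\lceil\varepsilon^{-\delta'}\rceil,\qquad\Gamma=\varepsilon^{-1/(\beta+2)},\qquad\sigma=n^{-3}\Gamma^{-2},\qquad k\ge1+1/\delta'.$$
The bracket in (3) is then $O\big((n^{q+2}+n^4)\,\varepsilon^{\beta/(\beta+2)}\big)$. For any $\delta>0$, a small enough $\delta'$ gives bias $O(\varepsilon^{\beta/(\beta+2)-\delta})$.

We call a system *well conditioned* if $|S_n-S|\le Ce^{-cn}$ and $\Phi_n(Cn^q)=0$ for some constants $C,c,q>0$ and all $n$. In that case (3), with $\Gamma=Cn^q$, yields the following.

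**Corollary 3.** For a well-conditioned system, take $n=\lceil\log^2(1/\varepsilon)\rceil$ and $\sigma=\varepsilon^{1/(k+1)}$. Then, for some constant $C_k$,
$$|\mathbb E\hat S-S|=O\big(\varepsilon^{k/(k+1)}\log^{C_k}(1/\varepsilon)\big).$$
In particular, the bias is $O(\varepsilon^{1-\delta})$ once $k\ge1/\delta$.

*Do fractal boundaries slow the convergence?* Suppose that $B$ is, up to a $\mu$-null set, the set of states that enter $U_1$. Suppose also that orbits starting within distance $1$ of $R$ stay in a compact set $K\subset X\setminus U$ until they enter $U$, and that $Df$ is invertible on $K$. We assume:

- **(F1)** $\mu(\tau>n)\le Ce^{-cn}$.
- **(F2)** Along every two-sided orbit in $K$, each tangent vector is the sum of one that tends to zero in forward time and one that tends to zero in backward time. If $f$ is the time-one map of $\dot x=F(x)$, a multiple of $F$ may be added.

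For diffeomorphisms and flows, both conditions hold when the largest invariant subset of $K$ is a hyperbolic basic set that is not an attractor. Indeed, the volume that stays near such a set for time $n$ decays exponentially [17]. Expanding repellers also satisfy (F2). Nothing is assumed about the dimension of the boundary or the number of basins that share it, so Wada boundaries and arbitrarily small $\alpha$ are allowed.

**Theorem 4.** Under (F1) and (F2) the system is well conditioned. Its basin stability can therefore be estimated with bias $O(\varepsilon^{1-\delta})$ for every $\delta>0$.

*Proof.* First, $|S_n-S|\le\mu(\tau>n)$. To bound $\gamma_m$ we use the adjoint equation, as in Mañé [18]. For $p=(p_1,\dots,p_m)$ and $p_0=p_{m+1}=0$,
$$(J^Tp)_i=p_i-Df(x_i)^Tp_{i+1}\qquad(0\le i\le m).$$
We claim that $\max|p_i|\le Cm\max|(J^Tp)_i|$ for all orbit segments in $K$.

Otherwise there is a sequence of segments and vectors with $\max|p_i|=1$ and $m\max|(J^Tp)_i|\to0$. Since $p$ vanishes at both ends and $(Df)^{\pm1}$ is bounded on $K$, the distance of the maximizing index from both ends tends to infinity. Centre the segments at that index and pass to a subsequence. This gives a two-sided orbit in $K$ and a nonzero bounded solution of $p_i=Df(x_i)^Tp_{i+1}$.

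The product $\langle p_i,v_i\rangle$ is constant along each tangent orbit, so $p$ annihilates all vectors that decay in either time direction. In the flow case, $Df(x)F(x)=F(f(x))$. Telescoping from $p_0=0$, before passing to the limit, gives
$$|\langle p_i,F(x_i)\rangle|\le Cm\max_j|(J^Tp)_j|\to0.$$
So the limit also annihilates $F$. By (F2) it is zero, a contradiction.

The claim bounds the operator norm of $J^+$ by $Cm^{3/2}$, so $\gamma_m\le Cm^2$ for $m<\tau$. By (2), this extends to $m\le\tau+1$. Hence $\Phi_n(Cn^2)=0$. ∎

*Does riddling slow it?* The standard rigorous models of intermingled basins [19–21] are skew products
$$(\theta,y)\mapsto(T\theta,\,g_\theta(y))\quad\text{on }\mathbb T^a\times[0,1].\tag{7}$$
We take this map to be smooth, with each $g_\theta$ an increasing diffeomorphism of $[0,1]$. The base $T$ is an expanding map or an Anosov diffeomorphism, with SRB measure $\nu$. Put $\ell_i(\theta)=\log g_\theta'(i)$ for $i=0,1$, and
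$$\kappa(\theta,y)=\frac{g_\theta'(y)\,y(1-y)}{g_\theta(y)(1-g_\theta(y))}\qquad(0<y<1).$$
We assume:

- **(K1)** $\int\ell_0\,d\nu<0$ and $\int\ell_1\,d\nu<0$.
- **(K2)** $\kappa\ge1$ everywhere, and $\kappa>1$ on $\Omega\times(0,1)$ for some nonempty open set $\Omega$.

The first condition says that both boundaries attract on average. The second follows from the usual assumption that the $g_\theta$ have negative Schwarzian derivative [20,21].

Kan's example [19] has $T\theta=3\theta$ and $g_\theta(y)=y+zy(1-y)$, where $z=\cos(2\pi\theta)/32$. Its two basins are intermingled throughout the cylinder. Here (K1) follows from Jensen's inequality, and (K2) from
$$\kappa-1=\frac{z^2y(1-y)}{(1+z(1-y))(1-zy)}.$$
By Proposition 1(i), the worst-case bias of the plain estimate is at least $1/2$ at every precision.

Ordinary rounding can also defeat the plain estimate. Replace $3\theta$ by $4\theta$, take $\mu$ uniform, and round only the initial angle to finitely many binary digits. The angle reaches $0$, after which every $y>0$ tends to $1$. The plain estimate for the attractor $\{y=1\}$ is then $1$ at every precision, although (K1) gives the other basin positive measure [20].

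**Theorem 5.** Assume (K1) and (K2), and let $\mu$ have a smooth density on a closed box in $\mathbb T^a\times[0,1]$. For every $\delta>0$, the basin stability of either boundary can be estimated with bias $O(\varepsilon^{1-\delta})$ and standard error $O(N^{-1/2})$ from evaluations of (7) with absolute error $\varepsilon$.

*Proof.* Take $A=\{y=1\}$; the other case is symmetric. In the coordinate $u=\log\frac y{1-y}$ the map becomes
$$f(\theta,u)=(T\theta,\,u+b(\theta,y)),\qquad b=\log\frac{g_\theta(y)}{y}-\log\frac{1-g_\theta(y)}{1-y}.\tag{8}$$
The function $b$ is smooth on the closed cylinder, with $b(\theta,0)=\ell_0$ and $b(\theta,1)=-\ell_1$. Thus $f$ has bounded derivatives, and its fibre derivative is $\kappa$. The transformed density has the required form. Take $U=\emptyset$, and let $\chi$ be $0$ for $u\le-1$ and $1$ for $u\ge1$. We show that this system is well conditioned.

*Condition number.* We solve $Jv=e$ for $|e|=1$. In the base, sum the stable components of $e$ forward and the unstable components backward. This gives a solution with $|v_i^\theta|\le C$. The remaining equations are
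$$v^u_{i+1}-\kappa_iv_i^u=e_i^u+\partial_\theta b\;v_i^\theta .$$
Solve them backward from $v_m^u=0$. Since $\kappa_i\ge1$, we get $|v_i^u|\le Cm$. Hence $\gamma_m\le Cm^2$ on every orbit.

*Transients.* Let $M=\sup|b|$, and choose $\lambda\in(0,M)$ with $\int\ell_i\,d\nu<-2\lambda$ for $i=0,1$. Choose $u_*>0$ such that $b\le\ell_0+\lambda$ for $u\le-u_*$ and $b\ge-\ell_1-\lambda$ for $u\ge u_*$. Put $\eta=\lambda/(8M)$, and let $\Omega'$ be an open ball with closure in $\Omega$.

Call a block of $P$ consecutive base iterates *good* if it visits $\Omega'$ and the sums of both $\ell_0$ and $\ell_1$ over it are below $-2\lambda P$. The starting points of good blocks form an open set $\mathcal G$. Since $\nu$ is ergodic and fully supported, we can fix $P$ with $\nu(\mathcal G)>1-\eta$.

We use the large deviation theorem for the expanding or Anosov map $T^P$ [22]. It states that the time-$t$ average of a continuous function is within any fixed tolerance of its $\nu$-mean, outside a set of volume at most $Ce^{-ct}$. Apply it to a continuous function below $\mathbf 1_{\mathcal G}$ with mean above $1-\eta$. Outside a set of angles of volume $Ce^{-ct}$, all but at most $\eta t$ of the first $t$ blocks are then good. Fix such an angle.

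Call a good block *central* if it starts with $|u|\le u_*+PM$. A central block stays in a fixed compact range of $u$ and passes over $\Omega'$. By (K2), it multiplies the fibre derivative by at least a constant $\kappa_*>1$. Any other good block stays in $|u|\ge u_*$ and increases $|u|$ by at least $\lambda P$. No block decreases the fibre derivative, and none decreases $|u|$ by more than $PM$.

If fewer than $\eta t$ blocks are central, then
$$|u_{tP}|\ge(1-2\eta)t\lambda P-2\eta tPM\ge\lambda tP/2 .$$
So the increasing map $u_0\mapsto u_{tP}$ has derivative at least $\kappa_*^{\eta t}$ wherever $|u_{tP}|<\lambda tP/2$. That set of $u_0$ has length at most $\lambda tP\kappa_*^{-\eta t}$. The density of $\mu$ and its $\theta$-marginal are bounded, so
$$\mu\big(|u_{tP}|<\lambda tP/2\big)\le Ce^{-ct}.$$

Sum over $t\ge\lfloor n/P\rfloor$. Outside a set of measure $Ce^{-cn}$ we have $|u_m|\ge\lambda m/2-C$ for all $m\ge n$. Steps are bounded by $M$, so for large $n$ the sign of $u_m$ no longer changes, and the score at time $n$ identifies the basin. Hence $|S_n-S|\le Ce^{-cn}$.

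*Evaluation.* It remains to compute $b$ from inaccurate values of $g$. Put $y_*=\varepsilon^{1/(k+1)}$. For $y_*\le y\le1-y_*$, formula (8) has error $O(\varepsilon/y_*)$. For $y<y_*$, use the polynomial that interpolates the computed values of $b(\theta,\cdot)$ at $y_*,2y_*,\dots,ky_*$. Its Lagrange weights on $[0,y_*]$ are bounded in terms of $k$, so its error is $O(y_*^k+\varepsilon/y_*)$. Treat $y>1-y_*$ in the same way.

Thus $f$ is available with uniform error $\varepsilon'=C\varepsilon^{k/(k+1)}$. Apply Corollary 3 with $\varepsilon'$ in place of $\varepsilon$, and choose $k$ with $(k/(k+1))^2>1-\delta$. ∎

In conclusion, basin geometry limits the plain estimate, whose worst-case bias is at least half the uncertain fraction. For the extrapolated estimate, the bias is controlled instead by the decay of transients and the distribution of condition numbers. This gives a quantitative answer to the question raised in [3]. Hyperbolic fractal boundaries and Kan-type intermingled basins both allow every precision exponent below $1$, and by Proposition 1(ii) no exponent above $1$ is possible, even for a smooth boundary.

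*What does this mean in practice?* Agreement between two precisions, the check proposed in [3], does not certify a plain estimate: the example with $4\theta$ passes it and is wrong. The remedy given here costs $O(k\log^2(1/\varepsilon))$ map evaluations per sample and uses no derivatives. The parameters in Corollary 3 depend only on $\varepsilon$ and $k$. For intermingled basins, the noise should be added to the logarithm of the distance from the invariant set, as in (8), so that set must be known.

The rates are asymptotic, and we have not optimized the constants or tested the method numerically. Theorem 2 applies to both systems studied in [3], after the quadratic map is cut off inside a trap around infinity. We have not determined their transient decay or $\Phi_n$, so we claim no particular rate for them.

---

[1] P. J. Menck, J. Heitzig, N. Marwan and J. Kurths, Nat. Phys. **9**, 89 (2013).

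[2] P. Haerter, A. Wagemakers, A. Daza and M. A. F. Sanjuán, arXiv:2607.14762.

[3] P. Schultz, P. J. Menck, J. Heitzig and J. Kurths, *Potentials and limits to basin stability estimation*, arXiv:1603.01844.

[4] J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).

[5] A. C. Marti and E. D. Leonel, arXiv:2610.01868.

[6] R. Ah-Weng and P. V. Coveney, arXiv:2611.15344, Proposition 3.

[7] S. Gouëzel and C. Liverani, J. Differential Geom. **79**, 433 (2008).

[8] N. Chandramoorthy and Q. Wang, J. Comput. Phys. **440**, 110389 (2021).

[9] D. Hirota, arXiv:2612.02944.

[10] Y. Kifer, Discrete Contin. Dyn. Syst. **3**, 457 (1997).

[11] K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

[12] S.-N. Chow and K. J. Palmer, J. Complexity **8**, 398 (1992).

[13] Q. Wang, R. Hu and P. Blonigan, J. Comput. Phys. **267**, 210 (2014).

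[14] P. Malliavin, *Stochastic Analysis* (Springer, 1997).

[15] D. Ruelle, Commun. Math. Phys. **187**, 227 (1997).

[16] C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke, Phys. Lett. A **99**, 415 (1983).

[17] R. Bowen, Lecture Notes in Math. **470** (Springer, 1975), Chap. 4; R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975).

[18] R. Mañé, *Characterizations of AS diffeomorphisms*, Lecture Notes in Math. **597**, 389 (1977).

[19] I. Kan, Bull. Amer. Math. Soc. **31**, 68 (1994).

[20] A. Bonifant and J. Milnor, *Schwarzian derivatives and cylinder maps*, Fields Inst. Commun. **53**, 1 (2008).

[21] G. Keller, arXiv:1510.00619.

[22] L.-S. Young, Trans. Amer. Math. Soc. **318**, 525 (1990); Y. Kifer, Trans. Amer. Math. Soc. **321**, 505 (1990).
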